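\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Tight Thresholds for Fair Division with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ items are divided among $n$ agents who have unequal weights and independent random utilities. We determine how many items make a weighted envy-free allocation likely to exist, in the worst case over the weights, as a function of $n$ and the ratio $\rho$ of the total weight to the smallest weight. The answer is $\Theta(\rho^{1-1/n}L(n/\log\rho))$, where $L(x)=\log x/\log\log x$ for large $x$ and $L$ is constant for small $x$. When $\log\rho=o(n)$, the leading constant is exactly $1$ for every distribution on $[0,1]$ with density bounded above and away from zero. In particular, $(1+\eps)\rho\log n/\log\log n$ items suffice for every weight vector, and the constant is optimal even for equal weights. We also find the order of the threshold for weighted proportionality for every weight vector, and for weighted envy-freeness when one agent is heavier than the rest. These results answer an open question of Manurangsi, Suksompong, and Yokoyama.
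\end{abstract}

\section{Introduction}

How to share indivisible items fairly is a basic question in economics and computer science. The two standard criteria are \emph{envy-freeness}, under which nobody prefers another agent's bundle to her own, and \emph{proportionality}, under which everybody gets her due fraction of the total value. Neither can always be met, so it is natural to ask how many items make them attainable in a random instance.

For $n$ agents with equal entitlements, the order of magnitude is known. An envy-free allocation is likely to exist once the number of items $m$ is a large constant times $n\log n/\log\log n$ \citep{MS21}, and it can be unlikely to exist when the constant is small \citep{MS20}.

Often, however, the agents are shareholders or communities whose claims are measured by \emph{weights}. Let $r$ be the ratio of the largest weight to the smallest, and let $\rho$ be the ratio of the total weight to the smallest, so that $n\le\rho\le nr$. \citet{MSY25} proved that, for constant $r$, a weighted envy-free allocation is likely to exist when $m$ is a large constant times $n\log n/\log\log n$. Their constant is at least $10^6r$ and depends on the distribution. For two agents, they found that the threshold has order $\sqrt r$. Later, \citet{GNS26} showed that order $\rho\log n$ items suffice for weights that may grow with $n$.

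\citet{MSY25} asked what happens when $n$ and $r$ grow together, and singled out the case where one agent's weight grows and the others stay equal. In this paper we answer both questions.

\subsection{Our Results}

Utilities are drawn independently from a distribution on $[0,1]$ whose density lies between two positive constants. Each existence result below is achieved by a polynomial-time algorithm. Define $L(x)=\log x/\log\log x$ for $x\ge e^e$ and $L(x)=e$ otherwise.

Section~\ref{sec:WEF} contains our main results, on weighted envy-freeness. We show that $(1+\eps)\rho L(n)$ items suffice for \emph{every} weight vector. This removes the bounded-ratio assumption of \citet{MSY25}, and saves a factor of $\log\log n$ over the bound of \citet{GNS26} in this model. When $\log\rho=o(n)$, we prove that the threshold for worst-case weights is
\[
(1+o(1))\cdot\rho\cdot\frac{\log(n/\log\rho)}{\log\log(n/\log\rho)}.
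\]
To our knowledge, the leading constant was not known even for equal weights. With no restriction on $n$ and $\rho$, the worst-case threshold is
\[
\Theta\big(\rho^{1-1/n}\,L(n/\log\rho)\big).
\]
In terms of $r\ge3/2$, it is $\Theta(n\,r^{1-1/n}L(n/\log(nr)))$. The earlier thresholds $n\log n/\log\log n$ and $\sqrt r$ are the two extreme cases of this formula.

In Section~\ref{sec:WPROP}, we show that weighted proportionality has threshold $\Theta(n/\sqrt\delta)$ for every weight vector, where $1-\delta$ is the heaviest agent's share of the total weight. We also extend the sharp bound $n/(1-\mu)$ of \citet{MSY25}, where $\mu$ is the mean utility, from bounded ratios to all weights under which every share tends to zero.

In Section~\ref{sec:one}, we treat the weights $(1,\dots,1,r)$. Here the threshold for weighted envy-freeness is $\Theta(\sqrt{nr}+n\min\{n/r,L(n)\})$. As $r$ grows, it first falls to $\Theta(n)$ and then rises again.

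\subsection{Further Related Work}

\citet{DGKPS14} began the study of envy-freeness under random utilities, and \citet{Suk16} that of proportionality. Later work covers agents with different distributions \citep{BG22}, chores \citep{MS26}, subsidies \citep{Wu26}, and non-additive utilities \citep{Man26}. The mechanism of \citet{GNS26} is truthful in expectation and allows correlation between agents; we address neither feature. Weighted fair division is surveyed by \citet{Suk25}.

We build on several earlier ideas. \citet{MS21} and \citet{MSY25} analyze picking sequences by showing that an advantage gained early pays for the loss of one item. We use the same principle, but create the advantage by a separate rejection procedure. Our lower bound sharpens the counting approach of \citet{MS20}. For bundles of constant size, \citet{Wu26} also cuts bundles into disjoint blocks and uses an estimate similar to our Lemma~\ref{lem:count}. Letting a heavy agent give away only items that she values little is the idea behind the two-agent algorithm of \citet{MSY25}.

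\section{Preliminaries}

There is a set $N=[n]$ of $n\ge2$ agents and a nonempty set $M=[m]$ of items. Agent $i$ has a weight $w_i>0$ and an additive utility function $u_i$. We write $W$, $w_{\min}$, and $w_{\max}$ for the total, smallest, and largest weight. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$; a \emph{partial allocation} may leave items out. An allocation is \emph{weighted envy-free (WEF)} if $u_i(A_i)/w_i\ge u_i(A_j)/w_j$ for all $i,j$, and \emph{weighted proportional (WPROP)} if $u_i(A_i)\ge (w_i/W)u_i(M)$ for all $i$.

Throughout, the utilities $u_i(g)$ are independent samples from a fixed distribution $\cD$ on $[0,1]$ with mean $\mu$. We assume that $\cD$ is \emph{PDF-bounded}: its density lies in $[\alpha,\beta]$ on all of $[0,1]$, where $0<\alpha\le1\le\beta$. Almost surely all utilities are positive, in which case a WEF or WPROP allocation has no empty bundle. ``With high probability'' means with probability tending to $1$ as $n\to\infty$, where $m$ and the weights may depend on $n$. Constants may depend on $\cD$ and on $\eps$, but never on $n$, $m$, or the weights. Logarithms are natural.

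We use two kinds of tail bounds.

\begin{lemma}[Chernoff and Hoeffding bounds]\label{lem:chernoff}
Let $X$ be a sum of $d$ independent random variables in $[0,1]$, and let $\xi\in(0,1]$. Then
\begin{enumerate}
\item $\Pr[X\ge(1+\xi)a]\le e^{-\xi^2a/3}$ for $a\ge\E[X]$;
\item $\Pr[X\le(1-\xi)a]\le e^{-\xi^2a/2}$ for $0\le a\le\E[X]$;
\item $\Pr[X\ge\E[X]+\xi d]$ and $\Pr[X\le\E[X]-\xi d]$ are each at most $e^{-2\xi^2d}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $Z$ be a sum of $k$ independent samples from $\cD$, and let $x>0$. Then $\Pr[Z\le x]$ and $\Pr[Z\ge k-x]$ are each at most $(e\beta x/k)^k$. If $x\le k$, then $\Pr[Z>k-x]\ge(\alpha x/k)^k$.
\end{lemma}
\begin{proof}
Each of the first two events lies in a simplex of volume $x^k/k!\le(ex/k)^k$, and the joint density is at most $\beta^k$. The last event occurs if every sample exceeds $1-x/k$.
\end{proof}

In the \emph{weighted picking sequence}, an agent whose number of picks divided by her weight is smallest takes her favorite remaining item, until no item is left.

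\begin{lemma}[\citealp{CISZ21}]\label{lem:pick}
For any item utilities in $[0,1]$ and any set $R$ of items, the weighted picking sequence partitions $R$ into $(R_1,\dots,R_n)$ so that, for all $i,j$,
\[
\frac{u_i(R_i)}{w_i}\ge\frac{u_i(R_j)-1}{w_j}\qquad\text{and}\qquad |R_j|\le\frac{w_j}{W}|R|+1.
\]
\end{lemma}

The first inequality follows from their Theorem~3.3, which says that the output is weighted envy-free up to one item. The second holds because, just before $j$'s last pick, each agent $i$ has at least $w_i(|R_j|-1)/w_j$ items.

Most of our algorithms are made of \emph{scans}. In a scan with threshold $\tau_j$, agent $j$ goes once through the available items in increasing order. For each item $g$, we ask only whether $u_j(g)\ge\tau_j$, and if so she removes $g$ from the available items. The scan may stop early.

\begin{lemma}\label{lem:scan}
Suppose that each agent makes at most one scan, with a threshold fixed in advance, and that apart from the scans only utilities of removed items are inspected. Conditioned on the history at any point, the following hold.
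\begin{enumerate}
\item The utilities that have not been revealed exactly are independent. Such a utility $u_i(g)$ follows $\cD$ conditioned on $[\tau_i,1]$ if $i$ removed $g$, and is stochastically dominated by $\cD$ otherwise.
\item If agent $j$ has not begun her scan, her utilities for the available items follow $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each query concerns one utility and is determined by the earlier answers, so conditioning on the history preserves independence. If $i$ did not remove $g$, then $u_i(g)$ was either never queried or found to be below $\tau_i$. Before $j$'s scan, none of her utilities for available items has been queried.
\end{proof}

\section{Weighted Envy-Freeness}\label{sec:WEF}

We first describe the procedure behind our existence results. We then derive the sharp threshold for $\log\rho=o(n)$, and finally cover all $n$ and $\rho$. Given $\rho\ge n$, we write
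\[
q=\frac{n}{\log\rho}.
\]

\subsection{Building a Margin}

\begin{definition}
A partial allocation $(B_1,\dots,B_n)$ has a \emph{margin} if $u_i(B_i)/w_i\ge(u_i(B_j)+1)/w_j$ for all $i\ne j$.
\end{definition}

Such a partial allocation extends to a WEF allocation: divide the remaining items by Lemma~\ref{lem:pick} and add the two inequalities. This step is deterministic, so we may freely discard items while building a margin.

Scale the weights so that every $w_i\ge1$. Fix $\eps\in(0,1/4]$ and a parameter $t$. Agent $j$ will receive $k_j=\lceil tw_j\rceil$ items. Let $b=\alpha\eps W$, and call $j$ \emph{small} if $k_j\le b$ and \emph{large} otherwise. For $X\sim\cD$, define constants $\tau$ and $\gamma>0$ by $\Pr[X<\tau]=\eps/2$ and $\E[X\mid X\ge\tau]=\mu+3\gamma$. Each agent has a threshold $\tau_j$ and a target average utility $a_j$, given by
\[
(\tau_j,a_j)=\begin{cases}(1-1/t,\ 1-1/t)&\text{if $j$ is small},\\ (\tau,\ \mu+2\gamma)&\text{if $j$ is large}.\end{cases}
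\]
A bundle $B$ \emph{passes} for agent $j$ if
\begin{equation}\label{eq:test}
u_j(B)\ge a_jtw_j\qquad\text{and}\qquad u_i(B)\le a_itw_j-1\quad\text{for all }i\ne j.
\end{equation}
If every $B_j$ passes for $j$, then $u_i(B_i)/w_i\ge a_it\ge(u_i(B_j)+1)/w_j$ for all $i\neq j$, which is a margin. Algorithm~\ref{alg:margin} looks for such bundles by trial and rejection.

\begin{algorithm}[ht]
\caption{Scan-and-Reject Algorithm}\label{alg:margin}
\begin{algorithmic}[1]
\STATE Make all items available.
\FOR{$j=1,\dots,n$}
\STATE Begin agent $j$'s scan with threshold $\tau_j$.
\REPEAT
\STATE Continue the scan until $k_j$ more items are removed; call this set the \emph{candidate} $B$.
\STATE If the scan ends before that, \textbf{return} failure.
\UNTIL{$B$ passes for $j$ (items of rejected candidates stay removed)}
\STATE $B_j\leftarrow B$
\ENDFOR
\RETURN $(B_1,\dots,B_n)$
\end{algorithmic}
\end{algorithm}

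\begin{lemma}\label{lem:margin}
For each $\eps\in(0,1/4]$, there is a constant $t_0$ with the following property. Suppose that there are $n\ge1$ agents, all of weight at least $1$, and that
\[
t\ge t_0,\qquad n\le t^{(1-\eps)t}\log(tW),\qquad m\ge(1+5\eps)tW.
\]
Then, with probability $1-O(1/\log(tW))$, Algorithm~\ref{alg:margin} returns a partial allocation with a margin such that $|B_j|=\lceil tw_j\rceil$ and $u_j(B_j)\ge\mu tw_j$ for all $j$.
\end{lemma}

The proof is in Appendix~\ref{app:margin}; here is the intuition. A small agent objects to a candidate with probability at most about $t^{-t}$. A union bound over all pairs of agents would therefore need $t^t\approx n^2$. With rejection, an agent needs about $\exp(nt^{-t})$ attempts. When $W$ is much larger than $n$, we can afford a small power of $W$ attempts, so $t^t\approx n/\log W$ is enough.

\subsection{Sharp Threshold}

We can now prove our main existence theorem.

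\begin{theorem}\label{thm:main}
Let $\eps>0$ be a constant, and consider any weight vector with $W/w_{\min}\le\rho$. With high probability, a WEF allocation exists and can be found in polynomial time, provided that either
\begin{enumerate}
\item[(a)] $m\ge(1+\eps)\rho\log n/\log\log n$; or
\item[(b)] $\log\rho=o(n)$ and $m\ge(1+\eps)\rho L(n/\log\rho)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Scale the weights so that $W=\rho$; then all weights are at least $1$. Let $x=n$ in case (a) and $x=q$ in case (b). In both cases, $x\to\infty$ and $x\ge q$ for $n\ge3$. Choose $\eps'\in(0,1/4]$ with $(1+5\eps')(1+2\eps')\le1+\eps$, and set $t=(1+2\eps')L(x)$. Then $t\to\infty$ and $t\log t=(1+2\eps'+o(1))\log x$. Since $(1-\eps')(1+2\eps')>1$, for large $n$ we have
\[
t^{(1-\eps')t}\log(tW)\ge x\log\rho\ge n.
\]
Lemma~\ref{lem:margin} with parameter $\eps'$ gives a margin with high probability, and Lemma~\ref{lem:pick} completes the allocation.
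\end{proof}

The next theorem shows that the leading constant cannot be lowered.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1)$ be a constant.
\begin{enumerate}
\item[(a)] If $\rho\ge(1+\eps)n$ and $\log\rho=o(n)$, there is a weight vector with $W/w_{\min}=\rho$ such that for any $m\le(1-\eps)\rho L(n/\log\rho)$, with high probability, no WEF allocation exists.
\item[(b)] If all weights are equal and $m=Tn+\lfloor n/2\rfloor$ for an integer $1\le T\le(1-\eps)L(n)$, then with high probability, no envy-free allocation exists.
\end{enumerate}
\end{theorem}

Part (b) must restrict $m$, since for equal weights existence is likely whenever $m\ge2n$ is a multiple of $n$ \citep{MS20}.

As no item is worth more than $1$, every WEF allocation satisfies
\begin{equation}\label{eq:cap}
u_i(A_j)\le\frac{w_j}{w_i}|A_i|\qquad\text{for all }i,j\in N.
\end{equation}
We will contradict \eqref{eq:cap} using the following event. Put $h=\lceil n/\log^2q\rceil$. Let $\cE(T)$ be the event that for every $k\in[T+1]$, every $h$ agents, and every $h$ disjoint sets of $k$ items, one of these agents values one of these sets more than $k-1/5$. Appendix~\ref{app:count} proves that this event is likely.

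\begin{lemma}\label{lem:count}
Let $\eps\in(0,1)$ be a constant. If $q$ exceeds a sufficiently large constant, $m\le\rho^2$, and $1\le T\le(1-\eps)L(q)$, then $\Pr[\cE(T)]\ge1-\exp(-n/\log^2n)$.
\end{lemma}

We apply it to weights that no choice of small bundle sizes can match closely.

\begin{proposition}\label{prop:spread}
Let $\eps\in(0,1)$ be a constant, let $w_{\min}=1$ and $W=\rho$, and let $q$ exceed a sufficiently large constant. Put $T=\lfloor(1-\eps/2)L(q)\rfloor$. Suppose that $hw_{\max}\le\eps W/4$, and that each of the intervals
\[
J_0=\left[1,\,1+\frac1{10T}\right],\qquad J_k=\left[1+\frac2{5k},\,1+\frac1{2k}\right]\quad(k\in[T])
\]
contains the weights of at least $2h$ agents. If $m\le(1-\eps)\rho L(q)$, then a WEF allocation exists with probability at most $\exp(-n/\log^2n)$.
\end{proposition}
\begin{proof}
We have $m\le\rho^2$. By Lemma~\ref{lem:count}, it suffices to rule out a WEF allocation $A$ with nonempty bundles when $\cE(T)$ holds. For $0\le k\le T$, choose a set $N_k$ of $2h$ agents with weights in $J_k$.

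At least $h$ agents $i$ have $|A_i|\le Tw_i$, since otherwise
\[
m\ge T(W-hw_{\max})\ge(1-\eps/4)T\rho>(1-\eps)\rho L(q).
\]
By \eqref{eq:cap}, these agents value the bundle of each agent in $N_0$ at most $T+1/10$. Hence $\cE(T)$ implies that fewer than $h$ agents in $N_0$ have more than $T$ items. Let $k$ be the $h$-th smallest bundle size in $N_0$. Then $k\in[T]$, and $N_0$ contains $h$ agents with at most $k$ items as well as $h$ agents with at least $k$ items. One of the following two cases occurs.

\emph{Case 1: $h$ agents in $N_k$ have at least $k+1$ items.} By \eqref{eq:cap}, the agents in $N_0$ with at most $k$ items value each of these bundles at most $k(1+\frac1{2k})=k+\frac12$. Taking $k+1$ items from each bundle contradicts $\cE(T)$.

\emph{Case 2: $h$ agents in $N_k$ have at most $k$ items.} By \eqref{eq:cap}, these agents value the bundle of each agent in $N_0$ at most
\[
k\cdot\frac{1+1/(10k)}{1+2/(5k)}=k-\frac{3k}{10k+4}\le k-\frac15.
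\]
Taking $k$ items from each of $h$ bundles in $N_0$ contradicts $\cE(T)$.
\end{proof}

For equal weights, the obstruction comes from the total number of items instead.

\begin{lemma}\label{lem:equal}
Suppose that $q$ is sufficiently large, $T\le L(q)$, and $\cE(T)$ holds. If $\nu\ge n-1$ agents of the same weight together hold between $(T+\frac15)\nu$ and $(T+\frac12)\nu$ items, then the allocation is not WEF.
\end{lemma}
\begin{proof}
All sums are over these $\nu$ agents. Since $\sum_i(T+1-|A_i|)\ge\nu/2$, at least $\nu/(2T+2)\ge h$ of them have at most $T$ items. Cut each bundle into blocks of $T+1$ items, leaving at most $T$ items over. The number of blocks is at least $\sum_j(|A_j|-T)/(T+1)\ge\nu/(5T+5)\ge h$. If the allocation were WEF, then by \eqref{eq:cap}, $h$ agents would value every block at most $T$, contradicting $\cE(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
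For (a), take $T$ as in Proposition~\ref{prop:spread}. Give weight $1$ to $2h$ agents, and for each $k\in[T]$, give weight $1+\frac1{2k}$ to $2h$ agents. For large $q$, this uses at most $4n/\log q$ agents. Give the others a common weight $v$ that makes the total $\rho$. Since $\rho\ge(1+\eps)n$, for large $q$ we have $1\le v\le2\rho/n$. Thus $w_{\min}=1$ and $hw_{\max}\le4\rho/\log^2q\le\eps\rho/4$, and the proposition applies.

For (b), we have $\rho=n$ and $L(q)=(1-o(1))L(n)$. Apply Lemma~\ref{lem:count} with $\eps/2$, followed by Lemma~\ref{lem:equal} with $\nu=n$.
\end{proof}

Taking $v=r$ in this construction and $\rho=nr$ in Theorem~\ref{thm:main} shows that, for $3/2\le r\le e^{o(n)}$, the worst-case threshold over weights of ratio $r$ is $(1+o(1))\,nrL(n/\log(nr))$. Proposition~\ref{prop:spread} also covers weights evenly spaced in $[1,r]$ for a constant $r\ge3/2$, since each interval then contains $\Omega(n/T)$ of them. For these weights, the transition is at $(1+o(1))\frac{r+1}2\, n\log n/\log\log n$.

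\subsection{The Full Range of Parameters}

We now drop the assumption $\log\rho=o(n)$, and allow $n$ to be bounded. Define
\[
m^*=\rho^{1-1/n}L(n/\log\rho).
\]
Note that $m^*\ge en^{1-1/n}\ge n$.

\begin{theorem}\label{thm:all}
There is a constant $C$ such that the following holds for every $n\ge2$ and every weight vector with $W/w_{\min}\le\rho$. If $m=\Gamma m^*$ with $\Gamma\ge C$, then with probability $1-O(1/\log(\Gamma n))$, a WEF allocation exists and can be found in polynomial time.
\end{theorem}
\begin{proof}
Scale the weights so that $W=\rho$, and put $\lambda=m/\rho=\Gamma\rho^{-1/n}L(q)$. We use Lemma~\ref{lem:margin} with $\eps=1/5$. Since $L(x)\log L(x)=\Omega(\log x)$, there is a constant $C_1\ge1$ such that $t\ge C_1L(q)/2$ implies $t\ge t_0$ and $t^{4t/5}\ge q$. If $\lambda\ge C_1L(q)$, the lemma applies with $t=\lambda/2$, and we are done because $m\ge\Gamma n$.

Assume therefore that $\lambda<C_1L(q)$. For large $C$, this gives $\rho^{1/n}>\Gamma/C_1\ge e$, so $q<1$ and $L(q)=e$. With $K=eC_1$, we obtain
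\begin{equation}\label{eq:lambda}
\lambda\le K\qquad\text{and}\qquad m\lambda^{n-1}=\rho\lambda^n\ge\Gamma^n.
\end{equation}
Let $S=\Gamma^{n/2}$. Call agent $j$ \emph{heavy} if $\lambda w_j\ge S$ and \emph{light} otherwise. By \eqref{eq:lambda}, $m\ge\Gamma^n/K^{n-1}\ge2nS$ for large $C$. Hence the light agents have total weight at most $nS/\lambda\le W/2$. Split $M$ into two fixed sets $M_1,M_2$, each of size at least $m/3$. We allocate in three steps.

First, apply Lemma~\ref{lem:margin} to the heavy agents and $M_1$, with weights $\lambda w_j/S\ge1$ and $t=S/6$. Its hypotheses hold, because $t\ge\max\{t_0,n\}$ for large $C$, and $t$ times the new total weight lies in $[m/12,m/6]$. With probability $1-O(1/\log m)$, we get a margin among the heavy agents, with $|B_j|=\lceil\lambda w_j/6\rceil$ and $u_j(B_j)\ge\mu\lambda w_j/6$.

Second, let $\theta=\mu\lambda/(6(6K+1))<1/2$. An item $g\in M_2$ is \emph{special} for $j$ if $u_j(g)\ge1/2$ and $u_i(g)\le\theta$ for all $i\ne j$. No item is special for two agents. By \eqref{eq:lambda}, the expected number of items special for $j$ is at least
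\[
\frac m3\cdot\frac\alpha2\cdot(\alpha\theta)^{n-1}\ge(c\Gamma)^n\ge14S,
\]
where $c>0$ is a constant independent of $C$, and $C$ is large. By Lemma~\ref{lem:chernoff}, with probability at least $1-ne^{-S}$, every agent has at least $7S$ special items. Give each light agent $j$ exactly $\lceil6\lambda w_j\rceil\le7S$ of hers.

Third, divide all remaining items among the heavy agents by Lemma~\ref{lem:pick}. Call the resulting allocation $A$.

By the margin, no heavy agent envies another. Every heavy agent $j$ has
\[
|A_j|\le(\lambda w_j/6+1)+(2\lambda w_j+1)\le3\lambda w_j,
\]
while every light agent $i$ has $u_i(A_i)\ge3\lambda w_i$. So no light agent envies a heavy one. Finally, if $j$ is light and $i\ne j$, then $w_j\ge1$ gives
\[
\frac{u_i(A_j)}{w_j}\le\theta(6\lambda+1)\le\frac{\mu\lambda}6\le\frac{u_i(A_i)}{w_i}.
\]
Thus $A$ is WEF. The failure probability is $O(1/\log m)+ne^{-S}=O(1/\log(\Gamma n))$.
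\end{proof}

This bound is tight up to a constant factor.

\begin{theorem}\label{thm:all-lower}
\begin{enumerate}
\item[(a)] For any $\rho\ge n\ge2$ and the weights $(1,v,\dots,v)$ with total $\rho$, a WEF allocation exists with probability at most $(2e\beta m/\rho^{1-1/n})^n$.
\item[(b)] There is a constant $c>0$ with the following property. For any $\rho\ge2n$, there is a weight vector with $W/w_{\min}=\rho$ such that for any $m\le cm^*$, with high probability, no WEF allocation exists.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) In a WEF allocation, agent $1$ holds some item $g$. Summing \eqref{eq:cap} over the other agents gives $\sum_{i\ge2}u_i(g)\le m/v$. Since $(n-1)v=\rho-1\ge\rho/2$, Lemma~\ref{lem:tail} and the union bound show that such an item exists with probability at most $m(2e\beta m/\rho)^{n-1}$. This is at most the stated bound.

(b) The proof of Theorem~\ref{thm:lower}(a) with $\eps=1/2$ needs only that $q$ exceeds a constant $q_0$. In that case it gives the claim for $c\le1/2$. If $q\le q_0$, use the weights in (a). For $c\le1/(4e\beta L(q_0))$, the probability of existence is at most $2^{-n}$.
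\end{proof}

Taking $v=r$ in both constructions, and $\rho=nr$ in Theorem~\ref{thm:all}, gives the threshold $\Theta(n\,r^{1-1/n}L(n/\log(nr)))$ for $r\ge3/2$. For fixed $n$, Theorems~\ref{thm:all} and~\ref{thm:all-lower}(a) show that existence has probability tending to $1$ if $m=\omega(r^{1-1/n})$, and can have probability tending to $0$ if $m=o(r^{1-1/n})$. The case $n=2$ is the result of \citet{MSY25}.

\section{Weighted Proportionality}\label{sec:WPROP}

For WPROP, we can find the order of the threshold for each weight vector separately. Let $s_i=w_i/W$, assume that agent $n$ is the heaviest, and put $\delta=1-s_n$. We first give the lower bound.

\begin{theorem}
For any weight vector, if $m\le(n-1)/\sqrt{8\beta\delta}$, then with high probability, no WPROP allocation exists.
\end{theorem}
\begin{proof}
In a WPROP allocation, the other agents hold at least $n-1$ items, whose total value to agent $n$ is at most $\delta m$. So she values at least $(n-1)/2$ items at most $2\delta m/(n-1)$ each. The expected number of such items is at most $2\beta\delta m^2/(n-1)\le(n-1)/4$, and Lemma~\ref{lem:chernoff} finishes the proof.
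\end{proof}

Part (a) below matches this bound. The constant in part (b) is optimal already for bounded weight ratios \citep[Theorem~2]{MSY25}.

\begin{theorem}
There is a constant $C$ such that, for any weight vector, with high probability a WPROP allocation exists and can be found in polynomial time, provided that either
\begin{enumerate}
\item[(a)] $m\ge Cn/\sqrt\delta$; or
\item[(b)] $w_{\max}=o(W)$ and $m\ge(1+\eps)n/(1-\mu)$ for a constant $\eps>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every concentration estimate below fails with probability $e^{-\Omega(n)}$ by Lemma~\ref{lem:chernoff}, so we may assume that it holds for all agents at once.

(a) Let $\delta_0$ be a small constant, and choose $C$ large in terms of $\delta_0$.

Suppose first that $\delta\le\delta_0$. Let $\theta=\sqrt{\mu\delta/(4\beta)}$ and $P=\{g:u_n(g)\le\theta\}$; note that $\theta m=\Omega(n)$. By concentration, $|P|\le2\beta\theta m$ and $u_n(M)\ge\mu m/2$, so $u_n(P)\le\delta u_n(M)$. Also, each agent $i<n$ values at least $\alpha^2\theta m/4$ items of $P$ at least $1/2$. Let these agents in turn take $\lceil2s_im\rceil$ such items each. This is possible because their total demand is at most $2\delta m+n\le\alpha^2\theta m/4$. Each of them gets utility at least $s_im\ge s_iu_i(M)$. Agent $n$ takes all other items and gets at least $(1-\delta)u_n(M)$.

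Now suppose that $\delta>\delta_0$. Let $\eta=(1-\mu)/3$ and $\kappa=\alpha\eta/8$. In turn, each agent $i$ scans with threshold $1-\eta=\mu+2\eta$ until she has a bundle $B_i$ of $\lceil\kappa s_im\rceil\le2\kappa m$ items. At least $m/2$ items are available to her, of which at least $4\kappa m$ meet her threshold in expectation. So all scans succeed.

Let $U=\bigcup_jB_j$. The size of $U\setminus B_i$ is between $\kappa(1-s_i)m\ge\kappa\delta_0m$ and $\kappa(1-s_i)m+n$. By Lemma~\ref{lem:scan} and concentration, $u_i(U\setminus B_i)\le(\mu+\eta)\kappa(1-s_i)m+n$. Since $\eta\kappa\delta_0m\ge2n$,
\[
(1-s_i)u_i(B_i)\ge s_i(\mu+2\eta)\kappa(1-s_i)m\ge s_i\big(u_i(U\setminus B_i)+n\big).
\]
That is, $u_i(B_i)\ge s_i(u_i(U)+n)$. Divide $R=M\setminus U$ by Lemma~\ref{lem:pick}. Multiplying its first inequality by $w_j$ and summing over $j$ gives $u_i(R_i)\ge s_i(u_i(R)-n)$. Adding the two bounds yields WPROP.

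(b) Choose a constant $\eta>0$ so small that $\mu'=\mu(1+\eta)/(1-\eta)$ satisfies $\mu'+(1-\mu)/(1+\eps)\le1-\eta$. In turn, each agent $i$ scans with threshold $1-\eta$ until she has $\lceil\mu's_im\rceil=o(m)$ items. The total demand is at most $\mu'm+n\le(1-\eta)m$. Hence, in expectation, at least $\alpha\eta^2m$ available items meet her threshold, and all scans succeed. She gets utility at least $(1+\eta)\mu s_im$, which is at least $s_iu_i(M)$ by concentration. Allocate the remaining items arbitrarily.
\end{proof}

\section{One Heavy Agent}\label{sec:one}

We return to WEF and consider the weights $(1,\dots,1,r)$, where $r\ge1$ may depend on $n$ arbitrarily. We call agent $n$ \emph{heavy} and the other $\nu=n-1$ agents \emph{light}. These weights can need far fewer items than the worst case, because the heavy agent can absorb the items that do not divide evenly among the others. Let
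\[
m^\circ=\sqrt{nr}+n\min\{n/r,\,L(n)\}\ge n.
\]

\begin{theorem}
There is a constant $C$ such that for the weights $(1,\dots,1,r)$ and any $m\ge Cm^\circ$, with high probability, a WEF allocation exists and can be found in polynomial time.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}(a), we may assume that $m<2(\nu+r)L(n)$. For $C\ge4$, this forces $r>n/L(n)$, so $m\ge C(\sqrt{nr}+n^2/r)$. Put $\gamma=(1-\mu)/4$, $K=18/\gamma$, and $\eta=n^{-3/4}$, and take $C\ge K$.

We will choose an integer $k$ with $3\le k=O(\log n)$, and a set $P$ of at least $(k+1)\nu$ items that depends only on $u_n$. In turn, each light agent scans $P$ with threshold $1-\eta$ until she has $k$ items. The heavy agent gets all other items, so $|A_n|=m-k\nu\ge\nu$. Conditioned on $u_n$, Lemma~\ref{lem:scan} applies to the light agents, and the following hold with high probability.
\begin{itemize}
\item All scans succeed, since in expectation at least $\alpha\eta\nu=\Omega(n^{1/4})$ available items meet each agent's threshold. Each light agent then has utility at least $(1-\eta)k$.
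\item No light agent envies another. By Lemma~\ref{lem:tail}, this fails with probability at most $n^2(e\beta\eta)^k=o(1)$.
\item Each light agent values $A_n$ at most $(\mu+2\gamma)|A_n|=(1-2\gamma)|A_n|$, by Lemma~\ref{lem:chernoff}.
\end{itemize}
It remains to rule out envy between the heavy agent and the light agents.

\emph{Case 1: $r\le n$ or $m\ge Kr$.} Let $k=\lfloor m/(\nu+(1+\gamma)r)\rfloor\le2L(n)$. The denominator is at most $3\max\{n,r\}$. Hence $k\ge Kn/(6r)$ if $r\le n$, and $k\ge K/6$ otherwise. Either way, $k\ge3$ and $\gamma rk\ge3\max\{n,r\}$, so
\[
(1+\gamma)rk\le m-k\nu\le(1+2\gamma)rk.
\]
Let $P$ consist of all items except the heavy agent's $\lceil rk\rceil$ favorites. Then $|P|\ge k\nu+\gamma rk-1\ge(k+1)\nu$. The heavy agent holds at least $rk$ items that she prefers to every item of $P$, so she has no envy. For a light agent $i$ and large $n$, we have $u_i(A_n)/r\le(1-4\gamma^2)k\le(1-\eta)k$.

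\emph{Case 2: $r>n$ and $m<Kr$.} Let $k=\lceil2K\rceil$, and let $P$ consist of the $(k+1)\nu$ items that the heavy agent values least. A light agent $i$ has $u_i(A_n)/r\le K\le(1-\eta)k$. Put $\theta=2(k+1)n/(\alpha m)$, which is at most $1$ for large $C$. By Lemma~\ref{lem:chernoff}, with high probability the heavy agent values each item of $P$ at most $\theta$, and $u_n(A_n)\ge u_n(M)-kn\ge\mu m/2$. She then has no envy if $\mu m/(2r)\ge k\theta$, which holds for large $C$ because $m^2\ge C^2nr$.
\end{proof}

We finish by showing that this bound is tight.

\begin{theorem}
For the weights $(1,\dots,1,r)$, there is $m=\Omega(m^\circ)$ such that with high probability, no WEF allocation exists.
\end{theorem}
\begin{proof}
Suppose first that $r\ge\mu n/10$, so that $m^\circ=O(\sqrt{nr})$. Take $m=\lfloor\sqrt{nr/(8\beta)}\rfloor$. In a WEF allocation, each light agent holds an item that the heavy agent values at most $m/r$. The expected number of such items is at most $\beta m^2/r\le\nu/4$, so with high probability there are fewer than $\nu$.

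Now suppose that $r<\mu n/10$. Take $T=\lfloor\min\{\mu n/(10r),L(n)/2\}\rfloor\ge1$ and $m=T\nu+\lfloor\nu/2\rfloor=\Omega(m^\circ)$. Here $\rho=\nu+r\le2n$, so $\cE(T)$ holds with high probability by Lemma~\ref{lem:count}.

Consider a WEF allocation. As in the proof of Lemma~\ref{lem:equal}, at least $h$ light agents have at most $T$ items. By \eqref{eq:cap}, they value $A_n$ at most $rT\le\mu n/10$. By Lemma~\ref{lem:chernoff}, the probability that $h$ given agents all value a given set of at least $\nu/4$ items this little is $e^{-\Omega(hn)}$. There are at most $2^{m+n}=e^{O(n\log n)}$ choices of the agents and the set, and $h\ge n/\log^2n$. So with high probability, every WEF allocation has $|A_n|<\nu/4$. The light agents then hold between $(T+\frac15)\nu$ and $(T+\frac12)\nu$ items, which Lemma~\ref{lem:equal} rules out.
\end{proof}

\section{Conclusion and Future Work}

We have determined the worst-case threshold for weighted envy-freeness when the number of agents and the spread of the weights vary freely. Our bounds match up to a constant factor in general, and up to a factor of $1+o(1)$ when $\log\rho=o(n)$. We have also found the order of the threshold for weighted proportionality under any weights, and for weighted envy-freeness with one heavy agent.

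The leading constant remains open when $\log\rho=\Omega(n)$. It would also be interesting to describe the WEF threshold of each individual weight vector. Section~\ref{sec:one} shows that this threshold is not determined by $n$ and $\rho$, and the proof of Proposition~\ref{prop:spread} suggests that it depends on how well small integers approximate the proportions of the weights.

\appendix

\section{Proof of Lemma~\ref{lem:margin}}\label{app:margin}

Write $z=tW$. Since $z\ge t\ge t_0$, we may assume that both $t$ and $z$ are large in terms of $\eps$ and $\cD$. In particular, every $a_j\ge\mu$, so by \eqref{eq:test} any output has the stated properties. We only need to bound the probability of failure.

As $n\le W$, we have $\sum_jk_j\le z+n\le(1+\eps)z$. It follows that there are at most $2z/b=2t/(\alpha\eps)$ large agents.

\subsection{The Chance That a Candidate Passes}

Condition on the history at a moment when agent $j$ has just completed a candidate $B$. By Lemma~\ref{lem:scan}, the $n$ tests in \eqref{eq:test} are independent, and for $i\ne j$, the value $u_i(B)$ is stochastically dominated by a sum of $k_j$ independent samples from $\cD$. There are three kinds of test.
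\begin{itemize}
\item For a small agent $i\ne j$, since $1\le w_j\le k_j/t$,
\[
a_itw_j-1\ge k_j-w_j-2\ge k_j-3k_j/t.
\]
By Lemma~\ref{lem:tail}, her test fails with probability at most $(3e\beta/t)^{k_j}$.
\item For a large agent $i\ne j$, we have $a_itw_j-1\ge a_ik_j-2\ge(\mu+\gamma)k_j$. By Lemma~\ref{lem:chernoff}, her test fails with probability at most $e^{-2\gamma^2k_j}$.
\item Agent $j$'s own test always succeeds if she is small. If she is large, her utilities for the items of $B$ are independent with mean $\mu+3\gamma$, so it fails with probability at most $e^{-2\gamma^2k_j}$.
\end{itemize}
Each of these probabilities is at most $1/2$. Since $n\le t^{(1-\eps)k_j}\log z$ and $k_j\ge t$, their sum over all agents is at most
\[
(3e\beta t^{-\eps})^{k_j}\log z+\frac{2t}{\alpha\eps}e^{-2\gamma^2k_j}\le e^{-\gamma^2k_j}\log z=:\sigma_j.
\]
Using $1-x\ge e^{-2x}$ for $x\in[0,1/2]$, we conclude that $B$ passes with probability at least $e^{-2\sigma_j}$.

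\subsection{The Number of Rejected Items}

The bound above holds for every history. So agent $j$ has at least $\ell$ rejected candidates with probability at most $(1-e^{-2\sigma_j})^\ell$. Let $Y$ be the total number of items in rejected candidates when the algorithm stops. Summing over $\ell\ge1$ and $j$ gives
\[
\E[Y]\le\sum_jk_j\big(e^{2\sigma_j}-1\big).
\]
We split this sum at $K=(\log\log z)^2$.

If $k_j\ge K$, then $\sigma_j\le e^{-\gamma^2k_j/2}\le1/2$, and the term for $j$ is at most $4k_je^{-\gamma^2k_j/2}\le1/\log z$. These terms contribute at most $n/\log z\le W/\log z$.

If some $k_j<K$, then $t<K$. Hence $n\le K^K\log z=z^{o(1)}$ and $W\ge z/K$. Also $2\sigma_j\le2e^{-\gamma^2t}\log z\le\frac12\log z$. So the terms with $k_j<K$ contribute at most $nK\sqrt z\le W/\log z$.

Therefore $\E[Y]\le2W/\log z$, and Markov's inequality gives
\begin{equation}\label{eq:waste}
\Pr[Y>b]\le\frac{2}{\alpha\eps\log z}.
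\end{equation}

\subsection{Completing the Scans}

Suppose that the algorithm fails during agent $j$'s scan and that $Y\le b$. Since $b\le\eps z$, the number of items available when this scan began was at least
\[
m-\sum_{i\ne j}k_i-b\ge k_j+3\eps z.
\]
Each of these items that meets her threshold went into one of her rejected candidates or into her last, incomplete one. So fewer than $k_j+b$ of them meet it.

Accordingly, let $F_j$ be the event that $j$ begins her scan with at least $k_j+3\eps z$ available items, of which fewer than $k_j+b$ meet her threshold. To bound $\Pr[F_j]$, condition only on the history before her scan. By Lemma~\ref{lem:scan}, the number of available items that meet her threshold is then binomial.

If $j$ is small, its mean is at least $3\eps z\cdot\alpha/t=3b$, while $k_j+b\le2b$. Hence $\Pr[F_j]\le e^{-b/6}$. Moreover, $t\le k_j\le b\le W$ implies $W\ge\sqrt z$, so this probability is $e^{-\Omega(\sqrt z)}$.

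If $j$ is large, then since $k_j+3\eps z\le2z$, the mean is at least $(1-\eps/2)(k_j+3\eps z)\ge k_j+2\eps z$. Also $k_j+b\le k_j+\eps z\le(1-\eps/2)(k_j+2\eps z)$. Hence $\Pr[F_j]\le e^{-\Omega(z)}$.

Combining these bounds with \eqref{eq:waste} and $n\le z$, the algorithm fails with probability at most
\[
\Pr[Y>b]+\sum_j\Pr[F_j]\le\frac{2}{\alpha\eps\log z}+ze^{-\Omega(\sqrt z)}=O\left(\frac1{\log z}\right).
\]
This proves the lemma.

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

By Lemma~\ref{lem:tail}, a given agent values a given set of $k\le T+1$ items more than $k-1/5$ with probability at least
\[
p:=\left(\frac{\alpha}{5(T+1)}\right)^{T+1}\ge q^{-(1-\eps/2)}.
\]
The inequality holds for large $q$, because $T\le(1-\eps)L(q)$ gives $\log(1/p)\le(1-\eps+o(1))\log q$ as $q\to\infty$.

Fix $k$, a set of $h$ agents, and $h$ disjoint sets of $k$ items. The $h^2$ values of these agents for these sets are independent. So all of them are at most $k-1/5$ with probability at most $\exp(-ph^2)$. Since $h\ge n/\log^2q$ and $n=q\log\rho$,
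\[
ph^2\ge h\log\rho\cdot\frac{q^{\eps/2}}{\log^2q}.
\]
The number of ways to choose $k$, the agents, and the sets is at most $(T+1)2^nm^{(T+1)h}$. For large $q$, we have $\log\rho\ge1$ and $T+1\le\log q$. Together with $n\le h\log^2q$ and $m\le\rho^2$, this shows that the logarithm of the number of choices is $O(h\log\rho\cdot\log^2q)$.

For large $q$, the union bound therefore shows that $\cE(T)$ fails with probability at most $e^{-h}$. Finally, $q\le n$ gives $h\ge n/\log^2n$, as required.

\end{document}
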